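\documentclass[11pt]{article}
\usepackage[hmargin=2.4cm,vmargin=2.3cm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tail}{\overline{\Phi}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Comparing Gaussian free field percolation with independent percolation on three-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level sets of the Gaussian free field are conjectured to percolate at a lower density than independent sites. We prove that their critical density on $\Z^3$ is smaller than $0.305$. The threshold of Bernoulli site percolation on $\Z^3$ is $0.3116\ldots$, so the conjecture holds there, with the proviso that this last value comes from simulations with rigorous confidence bounds and not from a deterministic proof. On the diamond lattice we prove the conjecture unconditionally. Both results follow from an explicit lower bound on the critical level of a regular graph in terms of a return probability of the random walk. The main step is a bound on the mean of the field on a set which a cluster is conditioned to reach. It remains valid when the cluster is also conditioned to avoid any other set.
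\end{abstract}

\section{Introduction}

This article concerns the location of the phase transition for level set percolation of the Gaussian free field. A long-standing prediction from physics is that the positive correlations of the field favour percolation: the level sets should contain an infinite cluster at densities at which independent site percolation has none. Simulations support this, see \cite{PHSS,ML}. On $\Z^3$, Marinov and Lebowitz \cite{ML} find a critical density of about $0.16$, roughly half of the independent threshold.

Sznitman proved the prediction on regular trees \cite[Corollary~4.5]{Sz}. Drewitz, Gallo and Pr\'evost \cite{DGP} proved it on Galton--Watson trees with mean offspring in $(1,2]$, and they record the conjecture that it holds on a large class of transient graphs. Their comparison passes through the density $1/2$. The critical level $h_*$ is positive, so the critical density is below $1/2$, while the independent threshold of these trees is at least $1/2$. This reasoning gives nothing on a graph such as $\Z^3$, where the independent threshold is itself well below $1/2$. There one needs a lower bound on $h_*$ which is a substantial fraction of its true value. Our aim is to prove such a bound.

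\subsection{Main results}

Let $G$ be a connected, simple, $D$-regular and transient graph with vertex set $V$. Let $g(x,y)$ be the expected number of visits to $y$ of the simple random walk started at $x$. The Gaussian free field $(\varphi_x)_{x\in V}$ is the centered Gaussian field with covariance $g$, and $\PP^{\rm G}$ denotes its law. We set
\[
E^{\ge h}:=\{x\in V:\varphi_x\ge h\},\qquad
h_*:=\inf\{h\in\R:\ \PP^{\rm G}\text{-a.s.\ all components of $E^{\ge h}$ are finite}\}.
\]
When $G$ is vertex-transitive, we write $g_0:=g(o,o)$, where $o$ is any vertex, and define the \emph{critical density}
\begin{equation}\label{eq:density}
\rho_*:=\PP^{\rm G}(\varphi_o\ge h_*)=\tail\big(h_*/\sqrt{g_0}\big).
\end{equation}
Here $\tail(t)=P(Z\ge t)$, and $Z$ is a standard normal variable throughout. With $p_c$ the critical parameter of Bernoulli site percolation on $G$, the conjecture is that
\begin{equation}\label{eq:conj}
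\rho_*<p_c.
\end{equation}

\begin{thm}\label{thm:cubic}
On $\Z^3$ one has $h_*>0.63$ and $\rho_*<0.305$.
\end{thm}

The value $p_c(\Z^3)=0.3116\ldots$ is known numerically to about six digits \cite{XWLD}. Moreover, Ball \cite{Ball} showed that $0.3110\le p_c(\Z^3)\le0.3118$ with confidence $99.9999\%$, by a rigorous reduction to finite-volume probabilities which are then estimated by Monte Carlo. Together with Theorem~\ref{thm:cubic}, this establishes \eqref{eq:conj} on $\Z^3$ with the same confidence. Theorem~\ref{thm:cubic} itself uses no simulation. We do not, however, have a deterministic proof that $p_c(\Z^3)\ge0.305$, and in this respect we fall short of an unconditional proof of \eqref{eq:conj} on $\Z^3$. The missing inequality concerns independent percolation only.

On the diamond lattice no such input is needed. Recall that a graph is arc-transitive if its automorphisms act transitively on oriented edges.

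\begin{thm}\label{thm:diamond}
On the three-dimensional diamond lattice one has
\[
\rho_*<0.32<1/3\le p_c.
\]
More generally, \eqref{eq:conj} holds on every $4$-regular arc-transitive graph with $g_0\le2$.
\end{thm}

Numerically, $p_c\approx0.430$ on the diamond lattice \cite{XWLD}, so this case too is out of reach of a comparison through the density $1/2$.

Both theorems follow from a general criterion. Let $P_y$ be the law of the simple random walk started at $y$, let $H_w$ be its hitting time of $w$, and $\tilde H_y$ its return time to $y$. Define
\begin{equation}\label{eq:FU}
F:=\sup_{y\sim w}P_y(\tilde H_y<H_w),\qquad
U(m):=-E[\,m+Z\mid m+Z<0\,],\quad m\in\R.
\end{equation}

\begin{thm}\label{thm:general}
Let $G$ be a connected, simple, $D$-regular and transient graph. If $h>0$ satisfies
\begin{equation}\label{eq:criterion}
h<U\bigg(\sqrt{\frac{\pi F}{2}}-\frac hD\bigg),
\end{equation}
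then $E^{\ge h}$ has an infinite component with positive probability, and $h_*>h$.
\end{thm}

We now recall what was known about $h_*$. Bricmont, Lebowitz and Maes \cite{BLM} proved that $h_*\ge0$ on $\Z^d$, $d\ge3$. Rodriguez and Sznitman \cite{RS} proved that $h_*$ is finite for all $d\geq 3$ and positive for large $d$, and Drewitz and Rodriguez \cite{DR} showed that $\rho_*=d^{-1+o(1)}$ as $d\to\infty$. Positivity for all $d\ge3$ is due to Drewitz, Pr\'evost and Rodriguez \cite{DPR1}, who extended it to a class of graphs of polynomial growth in \cite{DPR2}. These proofs use renormalization and give no explicit bound on $h_*$. As far as we know, the resulting inequality $\rho_*<1/2$ was the best available on $\Z^3$. For trees we refer to \cite{Sz,AS,DGP}, and for the sharpness of the transition on $\Z^d$ to \cite{DGRS}.

\subsection{Outline of the proof}

We start from the argument of \cite{BLM}. Let $\cC$ be the set of vertices connected above level $h$ to a large sphere around $o$. Given $\cC$, and unless $\cC$ comes next to $o$, the mean of $\varphi_o$ is a harmonic average of the field over the outer boundary of $\cC$. If this average is negative in expectation, then the identity $\EE^{\rm G}[\varphi_o]=0$ forces $\cC$ to come next to $o$ with probability bounded from below. On the outer boundary the field is less than $h$, which gives $h_*\ge0$. We show that on average it is less than $h$ by an explicit amount. This is a one-sided relative of the height gap of Schramm and Sheffield \cite{SS} in two dimensions, although the proof is unrelated.

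Put $\psi=\varphi-h$. At a boundary vertex $y$, the conditional mean of $\psi_y$ given the other values is $-U(m_y)$, where $m_y$ is the average of $\psi$ over the neighbors of $y$. As $U$ is decreasing, we need an upper bound on $m_y$. A bound for each fixed shape of $\cC$ would have to cover thick clusters, in which the field is pushed far above the level. We therefore average over $\cC$. The difficulty is that this average is weighted by the harmonic measure of $y$, which depends on the whole cluster.

The harmonic measure is a sum over paths from $o$ to $y$, and for a fixed path the requirement is that $\cC$ reach a neighbor of $y$ while avoiding a fixed set. Proposition~\ref{prop:contact} bounds the mean of the field on all events of this form. To prove it we use Lupu's coupling \cite{Lupu} to cut the cluster into blocks with symmetric signs. Only the first positive block to reach the neighbors of $y$ can contribute positively. Its contribution is bounded by comparing two explicit Gaussian expectations.

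Finally, one neighbor of $y$ is the vertex from which the path arrived, and there the field is low. We use this by letting the walk bounce off the boundary with a suitable probability. This produces the term $-h/D$ in \eqref{eq:criterion}.

The article is organized as follows. Section~\ref{sec:notation} sets up notation and describes the blocks. Section~\ref{sec:exploration} contains the exploration of the cluster and Proposition~\ref{prop:contact}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:perco}, and Theorems~\ref{thm:cubic} and~\ref{thm:diamond} in Section~\ref{sec:lattices}.

\section{Notation and definitions}\label{sec:notation}

\subsection{Gaussian free field}

For $A\subset V$, let $\partial A$ be the set of vertices outside $A$ with a neighbor in $A$. We write $N[x]$ for the set consisting of $x$ and its neighbors. Let $g_A(x,y)$ be the expected number of visits to $y$ of the walk started at $x$ before it leaves $A$. It is increasing in $A$, and vanishes unless $x,y\in A$. For a function $\psi$ and a finite set $A$ we put $\psi(A):=\sum_{x\in A}\psi_x$.

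Let $\Lambda\subset V$ be finite, and let $\mathcal E(\Lambda)$ be the set of edges with at least one endpoint in $\Lambda$. For $f:\partial\Lambda\to\R$, let $\PP_\Lambda^f$ be the law of the field $\psi$ which equals $f$ on $\partial\Lambda$ and whose restriction to $\Lambda$ has density proportional to
\begin{equation}\label{eq:gff}
\exp\Big(-\frac12\sum_{x\in\Lambda}\psi_x^2+\frac1D\sum_{\{x,y\}\in\mathcal E(\Lambda)}\psi_x\psi_y\Big).
\end{equation}
This field is Gaussian with covariance $g_\Lambda$, and its mean is the harmonic extension of $f$. We use two consequences of \eqref{eq:gff}. First, for $y\in\Lambda$,
\begin{equation}\label{eq:onesite}
\text{given }(\psi_z)_{z\ne y},\text{ the variable $\psi_y$ has the law of }m_y+Z,\qquad m_y:=\frac1D\sum_{z\sim y}\psi_z.
\end{equation}
Second, conditioning on $\psi_y=s$ yields the field on $\Lambda\setminus\{y\}$ with the additional boundary value $s$ at $y$.

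\subsection{Blocks}\label{sec:blocks}

In this subsection and in Section~\ref{sec:exploration} we assume that $f<0$. Given $\psi$, declare each edge $\{x,y\}\in\mathcal E(\Lambda)$ \emph{open} independently with probability $1-\exp(-2(\psi_x\psi_y)^+/D)$, and keep the notation $\PP_\Lambda^f$ for the joint law. This is the coupling of \cite{Lupu}; see \cite{LW} for its description in terms of the FK--Ising model. The joint density of the field and the edge states is proportional to
\begin{equation}\label{eq:joint}
\prod_{x\in\Lambda}e^{-\psi_x^2/2}\prod_{\{x,y\}\text{ closed}}e^{-|\psi_x\psi_y|/D}\prod_{\{x,y\}\text{ open}}2\sinh\big((\psi_x\psi_y)^+/D\big).
\end{equation}

The components of $\Lambda\cup\partial\Lambda$ for the open edges are called \emph{blocks}. Almost surely $\psi$ has a constant nonzero sign on each block, so we can speak of positive and negative blocks. A \emph{boundary block} is a block which meets $\partial\Lambda$. All boundary blocks are negative.

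For $z\in\Lambda$, let $\Theta_z$ be the map which changes the sign of $\psi$ on the block of $z$ if this is not a boundary block, and does nothing otherwise. It does not change the edge states. By \eqref{eq:joint},
\begin{equation}\label{eq:flip}
\Theta_z\text{ is an involution which preserves }\PP_\Lambda^f.
\end{equation}

For $W\subset\Lambda$ and $\kappa\in[0,\infty)^W$, let $\mu_{W,\kappa}$ be the law of a field on $W$ and of states of the edges with both endpoints in $W$, defined by \eqref{eq:joint} restricted to these vertices and edges and multiplied by $\prod_{x\in W}e^{-\kappa_x\psi_x^2/2}$. Under $\mu_{W,\kappa}$ the field is centered Gaussian. Its covariance is the Green function of the walk on $W$ with additional killing, so that
\begin{equation}\label{eq:cov}
0\le\mu_{W,\kappa}[\psi_x\psi_y]\le g_W(x,y),\qquad x,y\in W.
\end{equation}

To \emph{reveal} a block means to observe its vertices, the values of $\psi$ on them, and the states of all edges incident to them.

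\begin{lemma}\label{lem:markov}
Reveal all boundary blocks. Then reveal the blocks of further vertices one at a time, where the choice of the next vertex and the decision to stop depend only on what has been revealed. Let $W\subset\Lambda$ be the set of unrevealed vertices. Conditionally on what has been revealed, the law of the configuration in $W$ is a mixture of the laws $\mu_{W,\kappa}$, $\kappa\in[0,\infty)^W$.
\end{lemma}

\begin{proof}
Fix $W$ and put $R=(\Lambda\cup\partial\Lambda)\setminus W$. The event that the revealed set is $R$ depends only on the field on $R$ and on the edges incident to $R$. On this event all edges between $R$ and $W$ are closed. By \eqref{eq:joint}, the conditional density in $W$ is therefore proportional to that of $\mu_{W,0}$ times
\[
\prod_{x\in W}e^{-c_x|\psi_x|},\qquad c_x:=\frac1D\sum_{z\in R,\,z\sim x}|\psi_z|.
\]
We now use the identity $e^{-|t|}=E[\exp(-t^2/(2Z^2))]$, which is the formula for the Laplace transform of the first time a Brownian motion hits $1$. It shows that the last product is the expectation of $\prod_xe^{-\kappa_x\psi_x^2/2}$, where $\kappa_x=c_x^2/Z_x^2$ and the $Z_x$ are independent copies of $Z$. The claim follows from Fubini's theorem.
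\end{proof}

\subsection{The function \texorpdfstring{$U$}{U}}

By \eqref{eq:FU},
\begin{equation}\label{eq:Uformula}
U(m)=\frac{e^{-m^2/2}}{\sqrt{2\pi}\,\tail(m)}-m.
\end{equation}
The first term is the inverse Mills ratio. Sampford \cite{Sam} proved that it is convex on $\R$ and that its derivative lies in $(0,1)$. Hence
\begin{equation}\label{eq:convex}
U\text{ is convex and }-1<U'<0.
\end{equation}

\section{An exploration of the cluster via blocks}\label{sec:exploration}

\subsection{A single block}

We first bound the sum of the field over the part of a block which lies in a given set $K$, conditionally on this part being nonempty. The bound does not depend on the distance from the block's starting point to $K$. The proof is a variant of the computation behind Lupu's arcsine formula for the two-point function \cite[Proposition~5.2]{Lupu}.

\begin{lemma}\label{lem:oneblock}
Let $K\subset W$ and $x\in W$, and let $B$ be the block of $x$ under $\mu=\mu_{W,\kappa}$. If $s$ is the standard deviation of $\psi(K)$ under $\mu$, then
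\[
\mu\big[\psi(B\cap K);\,\psi_x>0\big]\le\sqrt{\pi/2}\;s\;\mu\big(B\cap K\ne\emptyset,\ \psi_x>0\big).
\]
\end{lemma}

\begin{proof}
We may assume that $K\neq\emptyset$. Let $\varrho$ be the correlation coefficient of $\psi(K)$ and $\psi_x$. It is nonnegative by \eqref{eq:cov}. Changing the sign of $\psi$ on $W\setminus B$ preserves $\mu$, and it changes neither $B$ nor $\psi_x$. Hence
\begin{equation}\label{eq:mass}
\mu\big[\psi(B\cap K);\,\psi_x>0\big]=\mu\big[\psi(K);\,\psi_x>0\big]=\frac{\varrho s}{\sqrt{2\pi}}.
\end{equation}
On the event $B\cap K=\emptyset$ the same map changes the sign of $\psi(K)$, so this event does not contribute to $\mu[\sign\psi(K);\,\psi_x>0]$. By Sheppard's formula for Gaussian quadrant probabilities,
\begin{equation}\label{eq:touch}
\mu\big(B\cap K\ne\emptyset,\ \psi_x>0\big)\ge\mu\big[\sign\psi(K);\,\psi_x>0\big]=\frac{\arcsin\varrho}{\pi}\ge\frac\varrho\pi.
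\end{equation}
Comparing \eqref{eq:mass} and \eqref{eq:touch} gives the result.
\end{proof}

\subsection{Reaching one set and avoiding another}

For $A\subset\Lambda$, let $\cC(A)$ be the union of the connected components of $\{x\in\Lambda:\psi_x>0\}$ which meet $A$. Connectivity here refers to all edges of $G$, open or not. In particular, $\cC(A)$ is an increasing function of $\psi$ alone.

Fix an ordering of $\Lambda$. The \emph{exploration from $A$} is the following sequence of blocks $B_1,B_2,\dots$. Given $B_1,\dots,B_{k-1}$, let $x_k$ be the first vertex of $\Lambda\setminus(B_1\cup\dots\cup B_{k-1})$ which belongs to $A$ or is adjacent to a positive block among $B_1,\dots,B_{k-1}$. Let $B_k$ be the block of $x_k$. If there is no such vertex, the exploration stops.

Every positive block of this sequence is contained in $\cC(A)$. When the exploration stops, its blocks cover $A$ and all neighbors in $\Lambda$ of its positive blocks. So the union of its positive blocks is exactly $\cC(A)$.

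\begin{prop}\label{prop:contact}
Let $\Lambda$ be finite, $f<0$, and $S,T,K\subset\Lambda$. Put $\cC=\cC(S)$ and
\[
\cA:=\{\cC\cap K\ne\emptyset,\ \cC\cap T=\emptyset\},\qquad
\sigma^2:=\sum_{z,z'\in K}g_{\Lambda\setminus T}(z,z').
\]
Then
\begin{align}
\EE_\Lambda^f\big[\psi(K);\,\cC\cap T=\emptyset\big]&\le0,\label{eq:avoid}\\
\EE_\Lambda^f\big[\psi(K);\,\cA\big]&\le\sqrt{\pi/2}\;\sigma\;\PP_\Lambda^f(\cA).\label{eq:contact}
\end{align}
\end{prop}

\begin{proof}
We drop $\Lambda$ and $f$ from the notation. Let $z\in K$. By \eqref{eq:flip}, and since $\Theta_z$ preserves $|\psi_z|$, every event $\mathcal B$ satisfies
\begin{equation}\label{eq:injection}
\Theta_z\big(\mathcal B\cap\{\psi_z>0\}\big)\subset\mathcal B\quad\Longrightarrow\quad\EE[\psi_z;\,\mathcal B]\le0.
\end{equation}
On $\{\psi_z>0\}$ the map $\Theta_z$ lowers the field, so it can only shrink $\cC$. Thus \eqref{eq:injection} applies to $\mathcal B=\{\cC\cap T=\emptyset\}$, and summing over $z$ gives \eqref{eq:avoid}.

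We turn to \eqref{eq:contact}. Let $(B_k)$ and $(x_k)$ refer to the exploration from $S$. Let $\tau$ be the first $k$ such that $B_k$ is positive and meets $K$, with $\tau=\infty$ if there is none. Then $\cA=\{\tau<\infty,\ \cC\cap T=\emptyset\}$.

We first show that only $B_\tau$ matters. Let $z\in K$ and $\mathcal B=\cA\cap\{z\notin B_\tau\}$. On $\mathcal B\cap\{\psi_z>0\}$, the block of $z$ is positive, meets $K$ and differs from $B_\tau$. It is therefore not one of $B_1,\dots,B_\tau$. Consequently $\Theta_z$ does not affect the first $\tau$ steps of the exploration. Since it can only shrink $\cC$, the image configuration is again in $\mathcal B$. Applying \eqref{eq:injection} and summing over $z$, we obtain
\begin{equation}\label{eq:firstblock}
\EE[\psi(K);\,\cA]\le\EE[\psi(B_\tau\cap K);\,\cA].
\end{equation}

To bound the right-hand side we explore the avoided set first, a device familiar from conditional correlation inequalities for percolation, see for instance \cite{BHK}. Reveal the boundary blocks, and then all blocks of the exploration from $T$. Let $\cF_0$ be the resulting $\sigma$-algebra. It contains the event
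\[
\cA_0:=\{\cC\cap T=\emptyset\}=\{\cC(T)\cap S=\emptyset\}=\{\cC(S)\cap\cC(T)=\emptyset\}.
\]
Let $\cF_k$ be obtained by revealing in addition those of $B_1,\dots,B_k$ which exist. For $k\ge1$, the event
\[
\cA_k:=\cA_0\cap\{x_k\text{ exists},\ \tau\ge k\}
\]
and the vertex $x_k$ are $\cF_{k-1}$-measurable. On $\cA_k$ there are two cases.

If $x_k$ has already been revealed, then $B_k$ is a boundary block or a block of the exploration from $T$. It cannot be positive, as it would then lie in $\cC(S)\cap\cC(T)$. So $\tau\ne k$ in this case.

Otherwise $x_k$ belongs to the set $W$ of unrevealed vertices, and $\tau=k$ if and only if $\psi_{x_k}>0$ and $B_k\cap K\cap W\ne\emptyset$. By Lemma~\ref{lem:markov}, the conditional law in $W$ is a mixture of the laws $\mu_{W,\kappa}$. We have $W\subset\Lambda\setminus T$, so by \eqref{eq:cov} the variance of $\psi(K\cap W)$ is at most $\sigma^2$ under each of them. We apply Lemma~\ref{lem:oneblock} to $K\cap W$ and integrate over $\kappa$.

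In both cases we find that, on $\cA_k$,
\[
\EE\big[\psi(B_k\cap K)\ind_{\{\tau=k\}}\,\big|\,\cF_{k-1}\big]\le\sqrt{\pi/2}\;\sigma\;\PP(\tau=k\mid\cF_{k-1}).
\]
The events $\cA_k\cap\{\tau=k\}$, $k\ge1$, partition $\cA$. Integrating over $\cA_k$, summing over $k$ and using \eqref{eq:firstblock} proves \eqref{eq:contact}.
\end{proof}

\section{Percolation of the level set}\label{sec:perco}

In this section we prove Theorem~\ref{thm:general}. Fix $h>0$ satisfying \eqref{eq:criterion}, and set
\begin{equation}\label{eq:constants}
b:=\sqrt{\pi F/2},\qquad \bar m:=b-h/D,\qquad\varepsilon:=U(\bar m)-h>0,\qquad\theta:=-U'(\bar m)\in(0,1).
\end{equation}
Fix a vertex $o$ and an integer $r\ge2$. Let $S$ be the set of vertices at distance exactly $r$ from $o$, and $I$ the set of those at distance less than $r$. Let $\Lambda$ be a finite set containing all vertices at distance at most $r+1$ from $o$. We work under $\PP:=\PP_\Lambda^f$ with $f\equiv-h$. Then $\varphi:=\psi+h$ is centered with covariance $g_\Lambda$.

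Put $\cC:=\cC(S)$ and define
\[
\Gamma:=(S\cup\partial\cC)\setminus\cC,\qquad\cO:=\{x\in I:\ \cC\cap N[x]=\emptyset\}.
\]
The sets $\cC$, $\Gamma$ and $\cO$ are disjoint, and every neighbor of a vertex of $\cO$ lies in $\cO\cup\Gamma$. Conditioning on the value of $\cC$ amounts to conditioning on
\begin{equation}\label{eq:product}
\psi>0\text{ on }\cC\quad\text{and}\quad\psi\le0\text{ on }\Gamma,
\end{equation}
with no constraint at the other vertices. For $w\in I$ and $y\sim w$, let
\[
\xi_{w,y}:=\frac1D\sum_{z\sim y,\,z\ne w}\psi_z-b.
\]
We first restate Proposition~\ref{prop:contact} in the form in which it will be used.

\begin{lemma}\label{lem:xi}
Let $w\in I$, $y\sim w$ and $N[w]\subset T\subset\Lambda$. Then
\[
\EE\big[\xi_{w,y};\ y\in\Gamma,\ \cC\cap T=\emptyset\big]\le0.
\]
\end{lemma}

\begin{proof}
On $\{y\in\Gamma\}$ we have $\psi_y<0$ almost surely, so it suffices to prove the inequality conditionally on $\psi_y=s$, for each $s<0$. The conditional law is that of the field on $\Lambda\setminus\{y\}$ with negative boundary values, and $\cC$ is the cluster of $S\setminus\{y\}$ in this domain. We apply Proposition~\ref{prop:contact} there, with avoided set $T\setminus\{y\}$ and with $K=\{z:z\sim y,\ z\ne w\}$.

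If $y\in S$, then $y\in\Gamma$ holds automatically, and the claim follows from \eqref{eq:avoid}. Suppose that $y\notin S$. Then $y\in\Gamma$ if and only if $\cC$ contains a neighbor of $y$. Since $w\in T$, the event in the statement is the event $\cA$ of Proposition~\ref{prop:contact}. Decomposing a return to $y$ according to its first and last steps gives
\[
\sigma^2\le\sum_{z,z'\in K}g_{V\setminus\{w,y\}}(z,z')=D^2P_y(\tilde H_y<H_w)\le D^2F.
\]
Hence $\sqrt{\pi/2}\,\sigma/D\le b$, and the claim follows from \eqref{eq:contact}.
\end{proof}

We next introduce the walk which bounces off $\Gamma$. For $w\in\cO$, let $j(w)$ be the number of neighbors of $w$ in $\Gamma$. Define a matrix $Q$ indexed by $\cO$ by
\[
Q(w,w'):=\frac1D\ind_{\{w\sim w'\}}+\frac{\theta j(w)}{D^2}\ind_{\{w=w'\}}.
\]
Its row sums are at most one, and strictly less than one when $j(w)\ge1$. Every component of the finite set $\cO$ contains such a vertex, so $\sum_nQ^n$ converges. We put
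\[
\cG(w):=\sum_{n\ge0}Q^n(o,w)\quad\text{if }o,w\in\cO,\qquad\cG(w):=0\quad\text{otherwise}.
\]
This is a function of $\cC$.

\begin{lemma}\label{lem:bounce}
Almost surely,
\[
\big(\EE[\varphi_o\mid\cC]+\varepsilon\big)\ind_{\{o\in\cO\}}\le\frac\theta D\sum_{w\in I}\sum_{y\sim w}\cG(w)\ind_{\{y\in\Gamma\}}\EE[\xi_{w,y}\mid\cC].
\]
\end{lemma}

\begin{proof}
Both sides vanish if $o\notin\cO$, so assume that $o\in\cO$. Let $u(x):=\EE[\varphi_x\mid\cC]$. By \eqref{eq:onesite} and \eqref{eq:product}, for $w\in\cO$,
\begin{equation}\label{eq:harmonic}
u(w)=\frac1D\sum_{y\sim w}u(y).
\end{equation}
Now let $y\in\Gamma$ be a neighbor of $w\in\cO$. Given $\cC$ and $(\psi_z)_{z\ne y}$, the variable $\psi_y$ has the law of $m_y+Z$ conditioned to be negative. Therefore $u(y)=h-\EE[U(m_y)\mid\cC]$. By \eqref{eq:convex} we have $U(m_y)\ge U(\bar m)-\theta(m_y-\bar m)$, and by \eqref{eq:constants} we have $m_y-\bar m=\varphi_w/D+\xi_{w,y}$. Hence
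\[
u(y)\le-\varepsilon+\frac\theta Du(w)+\theta\,\EE[\xi_{w,y}\mid\cC].
\]
Inserting this into \eqref{eq:harmonic} gives, for all $w\in\cO$,
\[
u(w)\le(Qu)(w)+\frac1D\sum_{y\sim w,\,y\in\Gamma}\big(\theta\,\EE[\xi_{w,y}\mid\cC]-\varepsilon\big).
\]
The matrix $Q$ has nonnegative entries and $Q^n\to0$, so iteration yields
\[
u(o)\le\frac1D\sum_{w\in\cO}\cG(w)\sum_{y\sim w,\,y\in\Gamma}\big(\theta\,\EE[\xi_{w,y}\mid\cC]-\varepsilon\big).
\]
Finally, $\cG(w)\ge g_\cO(o,w)$, and $D^{-1}\sum_wg_\cO(o,w)j(w)=1$ because the simple random walk leaves $\cO$ almost surely. So the coefficient of $-\varepsilon$ is at least one.
\end{proof}

In order to apply Lemma~\ref{lem:xi}, we need to know that $\cG(w)$ is a nonnegative combination of indicators of avoidance events. This is clear for the Green function $g_\cO(o,w)$. The next lemma shows that the bounces do not destroy this property.

\begin{lemma}\label{lem:mixture}
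For every $w\in I$ there are deterministic numbers $\nu_w(T)\in[0,\infty)$, indexed by the sets $T$ with $N[w]\subset T\subset\Lambda$, such that
\begin{equation}\label{eq:mixture}
\cG(w)=\sum_T\nu_w(T)\ind_{\{\cC\cap T=\emptyset\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a nearest-neighbor path in $I\cup S$ from $o$ to $w$. Call $i$ a \emph{reversal} if $0<i<n$ and $\gamma_{i-1}=\gamma_{i+1}$. Give $\gamma$ the weight
\begin{equation}\label{eq:weight}
D^{-n}\prod_{i\text{ not a reversal}}\ind_{\{\gamma_i\in\cO\}}\prod_{i\text{ a reversal}}\big(\theta+(1-\theta)\ind_{\{\gamma_i\in\cO\}}\big).
\end{equation}
We claim that the sum of these weights is $\cG(w)$.

A path of nonzero weight has both endpoints in $\cO$, and it never has two consecutive vertices outside $\cO$. Indeed, let $i$ be the first index with $\gamma_{i-1},\gamma_i\notin\cO$. Then $i-1$ must be a reversal, so $\gamma_{i-2}=\gamma_i\notin\cO$, which contradicts the choice of $i$. Such a path therefore decomposes uniquely into steps inside $\cO$, each of weight $1/D$, and excursions $x,y,x$ with $x\in\cO$ and $y\in\Gamma$, each of weight $\theta/D^2$. Conversely, every concatenation of such steps and excursions from $o$ to $w$ arises in this way. The steps account for the off-diagonal entries of $Q$, and the $j(x)$ possible excursions from $x$ account for $Q(x,x)$. This proves the claim.

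Now $\ind_{\{x\in\cO\}}$ equals $\ind_{\{\cC\cap N[x]=\emptyset\}}$ for $x\in I$, and it vanishes for $x\in S$. Expanding \eqref{eq:weight} therefore gives a combination of indicators $\ind_{\{\cC\cap T=\emptyset\}}$ with deterministic nonnegative coefficients. Each set $T$ contains $N[w]$, because $n$ is not a reversal. Summing over $\gamma$ gives \eqref{eq:mixture}. Evaluating this identity at $\cC=\emptyset$ shows that the coefficients are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:xi} and~\ref{lem:mixture}, for all $w\in I$ and $y\sim w$,
\[
\EE\big[\cG(w)\ind_{\{y\in\Gamma\}}\xi_{w,y}\big]=\sum_T\nu_w(T)\,\EE\big[\xi_{w,y};\ y\in\Gamma,\ \cC\cap T=\emptyset\big]\le0.
\]
Let $q:=\PP(o\notin\cO)$. Taking expectations in Lemma~\ref{lem:bounce}, we obtain
\[
\EE[\varphi_o;\,o\in\cO]\le-\varepsilon(1-q).
\]
Since $\EE[\varphi_o]=0$, the Cauchy--Schwarz inequality gives
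\[
\varepsilon(1-q)\le\EE[\varphi_o;\,o\notin\cO]\le\sqrt{g(o,o)\,q}.
\]
Hence $q\ge c:=\min\{1/2,\ \varepsilon^2/(4g(o,o))\}$, and $c$ depends on neither $r$ nor $\Lambda$.

The event $\{o\notin\cO\}$ says that $N[o]$ is connected to $S$ in $\{\varphi>h\}$. It depends only on the field in $I\cup S$. As $\Lambda$ increases to $V$, the covariance $g_\Lambda$ converges on this finite set to the nondegenerate covariance $g$, so the laws converge in total variation. The event thus has probability at least $c$ under $\PP^{\rm G}$. Letting $r\to\infty$, we conclude that $N[o]$ meets an infinite component of $E^{\ge h}$ with probability at least $c$. Finally, \eqref{eq:criterion} remains true when $h$ is slightly increased, so $h_*>h$.
\end{proof}

\section{Comparison with independent percolation}\label{sec:lattices}

On arc-transitive graphs, the criterion \eqref{eq:criterion} depends only on $D$ and $g_0$.

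\begin{lemma}\label{lem:F}
If $G$ is arc-transitive, then $F=(g_0-1)/(2g_0-1)$.
\end{lemma}

\begin{proof}
Let $y\sim w$. From $g(y,y)=1+D^{-1}\sum_{z\sim y}g(z,y)$ and arc-transitivity we get $g(w,y)=g_0-1$. By the strong Markov property,
\[
\frac1{1-P_y(\tilde H_y<H_w)}=g_{V\setminus\{w\}}(y,y)=g_0-\frac{(g_0-1)^2}{g_0}=\frac{2g_0-1}{g_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cubic} and~\ref{thm:diamond}]
Both $\Z^3$ and the diamond lattice are arc-transitive. Watson \cite{Wat} evaluated $g_0$ in closed form for the simple cubic and face-centered cubic lattices. The values are $1.516386\ldots$ and $1.344661\ldots$, respectively. After two steps, the walk on the diamond lattice is back at its starting point with probability $1/4$, and has otherwise made one step of the walk on a face-centered cubic lattice. So on the diamond lattice $g_0=\frac43\cdot1.344661\ldots=1.79288\ldots$.

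The expression for $F$ in Lemma~\ref{lem:F} is increasing in $g_0$. Together with \eqref{eq:Uformula}, this gives the following values, which can be checked with a table of the normal distribution.
\[
\begin{array}{l|ccc}
&\Z^3&\text{diamond}&D=4,\ g_0\le2\\\hline
D&6&4&4\\
\text{upper bound on }g_0&1.517&1.793&2\\
\text{upper bound on }F&0.255&0.307&1/3\\
\text{upper bound on }\sqrt{\pi F/2}&0.633&0.695&0.724\\
h&0.63&0.63&0.62\\
\text{upper bound $m$ on }\sqrt{\pi F/2}-h/D&0.53&0.54&0.57\\
U(m)&0.6330\ldots&0.6304\ldots&0.6226\ldots\\
\text{lower bound $t$ on }h/\sqrt{g_0}&0.511&0.470&0.438\\
\tail(t)&0.3046\ldots&0.3191\ldots&0.3306\ldots
\end{array}
\]
In each column $h<U(m)$. Since $U$ is decreasing, \eqref{eq:criterion} holds, and Theorem~\ref{thm:general} gives $h_*>h$. By \eqref{eq:density} we get $\rho_*<\tail(t)$. The first column proves Theorem~\ref{thm:cubic}.

On a $4$-regular graph there are at most $4\cdot3^{n-1}$ self-avoiding paths of length $n$ from a given vertex, so $p_c\ge1/3$. The last two columns therefore prove Theorem~\ref{thm:diamond}.
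\end{proof}

\end{document}
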